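\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Advanced Composition for Quantum Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove the advanced composition theorem for approximate quantum differential privacy, against arbitrary joint measurements. If each of $k$ pairs of states is $(\eps,\delta)$-indistinguishable, then every hockey-stick divergence between their tensor products exceeds that of $k$ classical randomised responses by at most $(1+e^{-\eps})k\delta$. The proof uses an operation on tests that resembles Audenaert's telescoping of states. The constant $1+e^{-\eps}$ is optimal in the underlying one-step inequality, and the exact classical composition formula fails already for qutrits. We also show that the term $k\delta$ can grow to $k^{3/2}\delta$, up to logarithms, when quantum queries are allowed.
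\end{abstract}

\section{Introduction\label{sec:intro}}
The hockey-stick divergence between two quantum states,
$E_t(\rho||\sigma)=\trace(\rho-t\sigma)_+$, is the largest amount by which the probability of a measurement outcome under $\rho$ can exceed $t$ times its probability under $\sigma$. We call $\rho$ and $\sigma$ \textit{$(\eps,\delta)$-close} if
$$
E_{e^\eps}(\rho||\sigma)\le\delta\quad\mbox{and}\quad E_{e^\eps}(\sigma||\rho)\le\delta .
$$
A quantum algorithm is $(\eps,\delta)$-differentially private if it maps neighbouring inputs to $(\eps,\delta)$-close states \cite{ZY,HRF}. For commuting outputs this is the usual classical notion.

Classical differential privacy owes much of its usefulness to its behaviour under composition. According to the \textit{advanced composition theorem} of Dwork, Rothblum and Vadhan \cite{DRV}, after $k$ releases the parameter $\eps$ has only grown to order $\eps\sqrt{k\log(1/\delta')}+k\eps^2$, while $\delta$ has become $k\delta+\delta'$. The exact trade-off was found by Kairouz, Oh and Viswanath \cite{KOV}, and for unequal parameters $(\eps_i,\delta_i)$ by Murtagh and Vadhan \cite{MV}. To state it, let $L_1,\ldots,L_k$ be independent, with $L_i=\pm\eps_i$ with probability $1/(1+e^{\mp\eps_i})$, and put
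\be\label{eq:Delta}
L=L_1+\cdots+L_k,\qquad \Delta(t)=\mathbb{E}\,(1-te^{-L})_+ .
\ee
This is the hockey-stick divergence of $k$ independent \textit{randomised responses}. For $t\ge1$, the largest value of $E_t$ after $k$ classical releases is
\be\label{eq:KOV}
\delta_{\rm cl}(t)=1-(1-\Delta(t))\prod_{i=1}^k(1-\delta_i).
\ee

The proof of (\ref{eq:KOV}) obtains every pair of $(\eps,\delta)$-close distributions by post-processing one extremal pair. For $\delta=0$ this also works for quantum states (see \cite{YH}), but for $\delta>0$ it does not. Two distinct pure states can be $(\eps,\delta)$-close with $\delta$ as small as we like, and yet they cannot be prepared from two distributions with overlapping supports. Whether advanced composition holds for $(\eps,\delta)$-close states, when the observer may measure all of them jointly, has to our knowledge remained open.

There are several results in this direction. Hirche, Rouz\'e and Stilck Fran\c{c}a \cite{HRF} showed that the tensor product of two pairs is $(\eps_1+\eps_2,\delta_1+e^{\eps_1}\delta_2)$-close. Recently, Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NBHWX} proved that the trace of the non-commutative minimum is supermultiplicative. This improves the second parameter to $1-(1-\delta_1)(1-\delta_2)$, and so establishes (\ref{eq:KOV}) at the end point $t=\exp\sum_i\eps_i$. In both bounds the $\eps_i$ add up linearly. Alabi and Nuradha \cite{AN} obtained square-root growth for product states from bounds on the moments of a privacy-loss operator. When $\delta>0$, closeness does not bound such moments.

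One step of our proof resembles the \textit{telescoping} operation $\sigma\mapsto a\rho+(1-a)\sigma$, which Audenaert \cite{TRE} introduced to deal with the infinite relative entropy between pure states. By combining it with operator inequalities and a Jordan decomposition he obtained sharp bounds that are linear in the trace distance. Here, too, pure states are the obstacle, and we need an error that is linear in $\delta$. We get it by telescoping the observer's \textit{test} $M$ towards the identity, $M\mapsto a\id+(1-a)M$. The parameter $a$ is chosen separately for each term in a rank-one expansion of the relevant Jordan decompositions.

The method allows the observer to be adaptive and to have a quantum memory.
\begin{definition}\label{def:comp}
A \emph{composition} with parameters $(\eps_i,\delta_i)_{i=1}^k$ is a pair of states $\rho^{(k)},\sigma^{(k)}$ built from a common initial state $\rho^{(0)}=\sigma^{(0)}$ by
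$$
\rho^{(i)}=\bigoplus_j\cI_{ij}(\rho^{(i-1)})\otimes\rho_{ij},\qquad
\sigma^{(i)}=\bigoplus_j\cI_{ij}(\sigma^{(i-1)})\otimes\sigma_{ij}.
$$
Here $(\cI_{ij})_j$ is a quantum instrument with finitely many outcomes, and $\rho_{ij}$ and $\sigma_{ij}$ are $(\eps_i,\delta_i)$-close states.
\end{definition}
Thus, in round $i$ the observer processes the memory, submits a classical query $j$, and stores the quantum answer. Tensor products $\bigotimes_i\rho_i$ and $\bigotimes_i\sigma_i$ are the special case of trivial instruments.

The main result of this paper is that every composition satisfies
$$
E_t(\rho^{(k)}||\sigma^{(k)})\le\Delta(t)+\sum_{i=1}^k(1+e^{-\eps_i})\,\delta_i\qquad(t>0).
$$
The dependence on the $\eps_i$ is exactly the classical one, and each $\delta_i$ is at most doubled. We also show that some loss is unavoidable, because (\ref{eq:KOV}) itself is false for quantum states. Finally, we consider quantum queries, for which the answer is different.

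\section{Preliminaries\label{sec:pre}}
All Hilbert spaces are finite-dimensional, and all $\eps$ are strictly positive. We identify a scalar with the corresponding multiple of $\id$. A \textit{test} is an operator $M$ with $0\le M\le\id$. For self-adjoint $X$ we write $X_+=(|X|+X)/2$, so that $X\le X_+$ and
$$
\trace X_+=\max\{\trace XM: M\mbox{ a test}\}.
$$
It follows that $E_t$ does not increase under quantum channels.

For given $\eps$ we abbreviate
$$
u=e^\eps,\qquad \ell=e^{-\eps},\qquad p=\frac{u}{1+u},\qquad q=\frac1{1+u}.
$$
These numbers satisfy $q=\ell p$ and
\be\label{eq:pq}
(u-\ell)q=p-\ell q=1-\ell,\qquad (u-\ell)p=u-1.
\ee
The extremal classical pair behind (\ref{eq:KOV}) consists of the distribution $(\delta,(1-\delta)p,(1-\delta)q,0)$ and its reverse.

For an operator $M$ on $\cK\otimes\cH$ and an operator $X$ on $\cH$, let
$$
M[X]=\trace_\cH M(\id\otimes X).
$$
This operator on $\cK$ is positive when $M$ and $X$ are, and $\id[X]=\trace X$. For a vector $x\in\cH$ we write $M[x]$ for $M[xx^*]=(\id\otimes x)^*M(\id\otimes x)$.

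We will use two standard facts. First, if $T>0$ and $J$ is an isometry, then
\be\label{eq:schur}
T^{-1}\ge J(J^*TJ)^{-1}J^*,
\ee
because $T^{1/2}J(J^*TJ)^{-1}J^*T^{1/2}$ is a projector. Second, if $R>0$, then $\psi\psi^*-R$ has a positive eigenvalue iff $\psi^*R^{-1}\psi>1$. There is then only one, namely the positive root $\mu$ of
\be\label{eq:secular}
\psi^*(R+\mu)^{-1}\psi=1.
\ee

Finally, we need a consequence of the CS decomposition (\cite{bhatia}, Section VII.1). That decomposition writes any $2n\times2n$ unitary as
$$
U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}
\begin{pmatrix}C&-S\\S&C\end{pmatrix}
\begin{pmatrix}V_1&0\\0&V_2\end{pmatrix}^*,
$$
with $n\times n$ unitaries $U_1,U_2,V_1,V_2$ and non-negative diagonal matrices $C,S$ such that $C^2+S^2=\id$.

\begin{lemma}\label{lem:CS}
Let $X,Y,Z,F\ge0$ be $n\times n$ matrices with $X+Y=Z+F$. There are vectors $b_j,d_j$ and numbers $c_j,s_j\ge0$ with $c_j^2+s_j^2=1$ such that
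$$
Z=\sum_jb_jb_j^*,\quad F=\sum_jd_jd_j^*,\quad X=\sum_jx_jx_j^*,\quad Y=\sum_jy_jy_j^*,
$$
where $x_j=c_jb_j+s_jd_j$ and $y_j=-s_jb_j+c_jd_j$.
\end{lemma}
\textbf{Proof.}
The $n\times2n$ matrices $G=(Z^{1/2}\;\;F^{1/2})$ and $H=(X^{1/2}\;\;Y^{1/2})$ satisfy $GG^*=HH^*$. Hence $H=GU$ for some unitary $U$, and its CS decomposition gives
$$
(X^{1/2}V_1\;\;\;Y^{1/2}V_2)=(Z^{1/2}U_1\;\;\;F^{1/2}U_2)\begin{pmatrix}C&-S\\S&C\end{pmatrix}.
$$
Take for $x_j,y_j,b_j,d_j$ the $j$-th columns of these four blocks.
\qed

\section{Basic properties of telescoped tests\label{sec:basic}}
A test $M$ need not be invertible, but the telescoped test $a+(1-a)M$ always is. This allows us to apply (\ref{eq:schur}), and thereby to compare the action of $M$ on two different vectors.

\begin{lemma}\label{lem:tele}
Let $M$ be a test on $\cK\otimes\cH$, let $b\in\cH$ be a unit vector, and put $\beta=M[b]$. Let $0<a\le1$ and $x=\xi b+\sqrt{1-a}\,f$, with $\xi\in\mathbb{C}$ and $f\perp b$. Then
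\be\label{eq:tele}
M[x]\le|\xi|^2\,\beta\,(a+(1-a)\beta)^{-1}+||f||^2 .
\ee
\end{lemma}
\textbf{Proof.}
The case $a=1$ is trivial, so let $a<1$ and $T=a+(1-a)M$. Since $T$ commutes with $M$ and $0<T\le\id$,
$$
M\le MT^{-1}=\frac{\id-aT^{-1}}{1-a}.
$$
Take $J=\id\otimes b$ in (\ref{eq:schur}). We have $J^*TJ=a+(1-a)\beta$ and $J^*(\id\otimes x)=\xi\id$, so that
$$
T^{-1}[x]\ge|\xi|^2(a+(1-a)\beta)^{-1}.
$$
As $||x||^2=|\xi|^2+(1-a)||f||^2$, this yields
$$
M[x]\le|\xi|^2\,\frac{\id-a(a+(1-a)\beta)^{-1}}{1-a}+||f||^2,
$$
which is (\ref{eq:tele}).
\qed

\bigskip

The right-hand side of (\ref{eq:tele}) is a function of the single operator $\beta$. Any further estimate is therefore a scalar one. In particular, we can take a minimum of two upper bounds, which is not normally allowed in the operator order. The next lemma does this for the pairs of vectors produced by Lemma \ref{lem:CS}.

\begin{lemma}\label{lem:piece}
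Let $b,d\in\cH$, let $c,s\ge0$ with $c^2+s^2=1$, and put $x=cb+sd$ and $y=-sb+cd$. For any test $M$ on $\cK\otimes\cH$ there are a number $w$ and operators $P,Q$ on $\cK$ such that
$$
0\le P\le w,\qquad 0\le Q\le||b||^2-w,\qquad P+Q=M[b],
$$
and
\begin{align}
M[x]&\le P+||d||^2,\label{eq:piece1}\\
(\id-M)[y]&\le||b||^2-w-Q+||d||^2.\label{eq:piece2}
\end{align}
\end{lemma}
\textbf{Proof.}
If $b=0$, take $w=0$ and $P=Q=0$. Otherwise, by homogeneity, assume $||b||=1$. Write $d=\kappa b+f$ with $f\perp b$. Then
$$
x=\xi b+sf,\qquad y=\xi'b+cf,\qquad\mbox{with}\quad \xi=c+s\kappa,\quad \xi'=-s+c\kappa .
$$
Note that $|\xi|^2+|\xi'|^2=1+|\kappa|^2$. With $w=\min(1,|\xi|^2)$ we thus have
\be\label{eq:w}
|\xi|^2\le w+|\kappa|^2,\qquad|\xi'|^2\le1-w+|\kappa|^2 .
\ee
Put $\beta=M[b]$ and define $P=\min(\beta,w)$ and $Q=(\beta-w)_+$ by functional calculus. The first three requirements clearly hold.

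We now prove (\ref{eq:piece1}). If $c=0$, then $M[x]\le||d||^2$ and there is nothing to show. If $c>0$, Lemma \ref{lem:tele} with $a=c^2$ gives
$$
M[x]\le g(\beta)+||f||^2,\qquad g(\lambda)=\frac{|\xi|^2\lambda}{c^2+s^2\lambda}.
$$
Let $0\le\lambda\le1$. On the one hand, $g(\lambda)\le|\xi|^2\le w+|\kappa|^2$. On the other hand, by Cauchy--Schwarz,
$$
|\xi|^2\lambda\le\big(c\sqrt\lambda+s\sqrt\lambda\,|\kappa|\big)^2\le(c^2+s^2\lambda)(\lambda+|\kappa|^2),
$$
so that $g(\lambda)\le\lambda+|\kappa|^2$. Hence $g(\beta)\le P+|\kappa|^2$. Since $||d||^2=|\kappa|^2+||f||^2$, this is (\ref{eq:piece1}).

The only facts about $\xi$ used here were $|\xi|\le c+s|\kappa|$ and (\ref{eq:w}). The same argument therefore applies to $y$, with $c$ and $s$ interchanged and with $\id-M$ and $1-w$ in place of $M$ and $w$. It gives
$$
(\id-M)[y]\le\min(\id-\beta,1-w)+||d||^2,
$$
and $\min(\id-\beta,1-w)=1-w-Q$.
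\qed

\section{Comparison to randomised response\label{sec:main}}
In this section we show that an $(\eps,\delta)$-close pair can be replaced by a classical randomised response, whatever quantum system it is tensored with.

\begin{theorem}\label{th:step}
Let $\rho$ and $\sigma$ be $(\eps,\delta)$-close states. For all $A,B\ge0$,
\begin{align}
\trace(A\otimes\rho-B\otimes\sigma)_+
&\le\trace(pA-qB)_++\trace(qA-pB)_+\nonumber\\
&\quad+(1+e^{-\eps})\,\delta\,\trace A.\label{eq:step}
\end{align}
\end{theorem}

The error term does not involve $B$. This is what makes the inequality suitable for iteration.

\begin{theorem}\label{th:comp}
For any composition with parameters $(\eps_i,\delta_i)_{i=1}^k$ and any $t>0$,
\be\label{eq:comp}
E_t(\rho^{(k)}||\sigma^{(k)})\le\Delta(t)+\sum_{i=1}^k(1+e^{-\eps_i})\,\delta_i .
\ee
The same holds with $\rho^{(k)}$ and $\sigma^{(k)}$ interchanged.
\end{theorem}
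\textbf{Proof.}
Let $\phi_i(t)=E_t(\rho^{(i)}||\sigma^{(i)})$, so that $\phi_0(t)=(1-t)_+$. Apply Theorem \ref{th:step} with $A=\cI_{ij}(\rho^{(i-1)})$ and $B=t\,\cI_{ij}(\sigma^{(i-1)})$, and sum over $j$. Since $\bigoplus_j\cI_{ij}$ is a channel,
\begin{align*}
\phi_i(t)&\le p_i\,\phi_{i-1}(te^{-\eps_i})+q_i\,\phi_{i-1}(te^{\eps_i})+(1+e^{-\eps_i})\delta_i\\
&=\mathbb{E}\,\phi_{i-1}(te^{-L_i})+(1+e^{-\eps_i})\delta_i .
\end{align*}
Iterating gives (\ref{eq:comp}). The last statement holds because Definition \ref{def:comp} is symmetric.
\qed

\bigskip

As a first corollary we obtain the advanced composition theorem.
\begin{corollary}\label{cor:adv}
For any $\delta'\in(0,1)$, the states $\rho^{(k)}$ and $\sigma^{(k)}$ are $(\eps',\delta'+2\sum_i\delta_i)$-close, where
$$
\eps'=\sum_i\eps_i\tanh(\eps_i/2)+\Big(2\log(1/\delta')\sum_i\eps_i^2\Big)^{1/2}.
$$
\end{corollary}
\textbf{Proof.}
We have $\mathbb{E}L=\sum_i\eps_i\tanh(\eps_i/2)$ and $|L_i|=\eps_i$. By Hoeffding's inequality \cite{hoeffding},
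$\Delta(e^{\eps'})\le\Pr(L>\eps')\le\delta'$.
\qed

\bigskip

A second corollary determines the optimal quantum trade-off up to a factor, which is about $2$ when $\sum_i\delta_i$ is small. Let $\delta_{\rm qu}(t)$ be the supremum of $E_t(\rho^{(k)}||\sigma^{(k)})$ over all compositions with the given parameters.
\begin{corollary}
With $\bar\delta=\sum_i\delta_i$, and for all $t\ge1$,
$$
\delta_{\rm cl}(t)\le\delta_{\rm qu}(t)\le2e^{\bar\delta}\,\delta_{\rm cl}(t).
$$
\end{corollary}
\textbf{Proof.}
The lower bound comes from commuting states. For the upper bound, compare (\ref{eq:comp}) with
$\delta_{\rm cl}(t)\ge1-(1-\Delta(t))e^{-\bar\delta}\ge e^{-\bar\delta}(\Delta(t)+\bar\delta)$.
\qed

\bigskip

\noindent\textbf{Question.}
At $t=\exp\sum_i\eps_i$ we have $\Delta(t)=0$, and there the bound of \cite{NBHWX} is exact and better than (\ref{eq:comp}). For smaller $t$ we will see that $\delta_{\rm qu}(t)$ can exceed $\delta_{\rm cl}(t)$, but in our example only by a term of second order in the $\delta_i$. Is $\delta_{\rm qu}(t)-\delta_{\rm cl}(t)=o(\bar\delta)$ as $\bar\delta\to0$, for fixed $k$, $t$ and $\eps_i$?

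\bigskip

It remains to prove Theorem \ref{th:step}. From a test on the joint system we will construct two tests on the first system alone, one for each outcome of the randomised response.

\medskip

\noindent\textbf{Proof of Theorem \ref{th:step}.}\\
Let $A,B$ act on $\cK$ and $\rho,\sigma$ on $\cH$. Fix a test $M$ on $\cK\otimes\cH$ and put $\alpha=M[\rho]$, $\beta=M[\sigma]$ and $\eta=(1+\ell)\delta$. We claim that there are tests $M_+$ and $M_-$ on $\cK$ with
\be\label{eq:claim}
\beta=qM_++pM_-,\qquad\alpha\le pM_++qM_-+\eta .
\ee
Given these,
\begin{align*}
\trace(A\otimes\rho-B\otimes\sigma)M&=\trace A\alpha-\trace B\beta\\
&\le\trace(pA-qB)M_++\trace(qA-pB)M_-+\eta\trace A,
\end{align*}
and maximising over $M$ proves the theorem.

To construct $M_\pm$, consider the Jordan decompositions of $\rho-\ell\sigma$ and $u\sigma-\rho$, and define
\begin{align*}
X&=(\rho-\ell\sigma)_+,& Z&=(u-\ell)\sigma,\\
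Y&=(u\sigma-\rho)_+,& F&=(\ell\sigma-\rho)_++(\rho-u\sigma)_+ .
\end{align*}
Then $X+Y=Z+F$, and closeness gives $\trace F\le\ell\delta+\delta=\eta$. Expand these four operators as in Lemma \ref{lem:CS}, apply Lemma \ref{lem:piece} to each term, and add up. We obtain a number $w$ and operators $P,Q$ with
$$
0\le P\le w,\qquad0\le Q\le u-\ell-w,\qquad P+Q=(u-\ell)\beta,
$$
and
\begin{align*}
\alpha-\ell\beta\;\le\;M[X]&\le P+\eta,\\
u(\id-\beta)-(\id-\alpha)\;\le\;(\id-M)[Y]&\le u-\ell-w-Q+\eta .
\end{align*}
After substituting $Q=(u-\ell)\beta-P$, the second line reads
$\alpha-\ell\beta\le P+(1-\ell-w)+\eta$. Thus, with $w_0=1-\ell$,
\be\label{eq:both}
\alpha-\ell\beta\le P-(w-w_0)_++\eta .
\ee

Next we move $w$ to $w_0$. That is, we look for $P_0,Q_0$ with $P_0+Q_0=P+Q$ and
\be\label{eq:P0}
0\le P_0\le1-\ell,\qquad0\le Q_0\le u-1,\qquad P_0\ge P-(w-w_0)_+ .
\ee
If $w\ge w_0$, take $P_0=(w_0/w)P$ and $Q_0=Q+P-P_0$. Then $0\le P-P_0\le w-w_0$, and (\ref{eq:P0}) follows because $u-\ell-w_0=u-1$. If $w<w_0$, take
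$$
Q_0=\frac{u-1}{u-\ell-w}\,Q,\qquad P_0=P+Q-Q_0 .
$$
Then $0\le Q-Q_0\le w_0-w$, and (\ref{eq:P0}) follows again.

By (\ref{eq:P0}), the operators $M_+=P_0/(1-\ell)$ and $M_-=Q_0/(u-1)$ are tests. In view of (\ref{eq:pq}), the identity $P_0+Q_0=(u-\ell)\beta$ is the first half of (\ref{eq:claim}). Combining (\ref{eq:both}) with (\ref{eq:P0}),
$$
\alpha\le\ell\beta+P_0+\eta=(\ell q+1-\ell)M_++\ell pM_-+\eta=pM_++qM_-+\eta,
$$
which is the second half.
\qed

\section{Sharpness\label{sec:sharp}}
For commuting $\rho$ and $\sigma$, inequality (\ref{eq:step}) holds with constant $1$. The extra $e^{-\eps}$ is really needed in the quantum case.

\begin{theorem}
For every $\eps>0$, the constant $1+e^{-\eps}$ in (\ref{eq:step}) cannot be lowered, even for small $\delta$.
\end{theorem}
\textbf{Proof.}
Let $h>0$ be small. On $\mathbb{C}^4$ put $z=\sqrt{1+h}\,|0\rangle+h^2|1\rangle$ and
$$
\sigma=p|0\rangle\langle0|+q|2\rangle\langle2|,\qquad
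\rho=q\,zz^*+r|2\rangle\langle2|+ph^3|3\rangle\langle3|,
$$
where $r=p-q(h+h^4)-ph^3$. These are states, and $\ell q<r<uq$ for small $h$. Call the span of $|0\rangle$ and $|1\rangle$ the first block. On it,
\be\label{eq:block}
\rho-\ell\sigma=q\begin{pmatrix}h&h^2\sqrt{1+h}\\h^2\sqrt{1+h}&h^4\end{pmatrix}.
\ee
This matrix has trace $q(h+h^4)$ and determinant $-q^2h^4$, so its negative eigenvalue is $-qh^3+O(h^4)$. On the same block, $\rho-u\sigma$ has trace $q-up+O(h)<0$ and determinant $-upqh^4$, so its positive eigenvalue is $O(h^4)$. Hence $\rho$ and $\sigma$ are $(\eps,\delta)$-close with $\delta=ph^3+O(h^4)$.

Take unit vectors $v,v'\in\mathbb{C}^2$ with $|v^*v'|^2=1-h$, and let $A=vv^*$ and $B=\ell A+\Lambda v'v'^*$ with $\Lambda>0$. Then $qA-pB\le0$, and
$$
\trace(pA-qB)_+=\trace((1-\ell)vv^*-q\Lambda v'v'^*)_+\to(1-\ell)h\qquad(\Lambda\to\infty).
$$

Now compress $A\otimes\rho-B\otimes\sigma$ by the projector $\Pi$ onto the orthogonal complement of $v'\otimes{\rm supp}\,\sigma$. This removes the term containing $\Lambda$. Moreover, $\Pi[v]:=(v\otimes\id)^*\Pi(v\otimes\id)$ equals $D^2$, where $D=\diag(\sqrt h,1,\sqrt h,1)$. Therefore, for every $\Lambda$,
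$$
\trace(A\otimes\rho-B\otimes\sigma)_+\ge\trace(D(\rho-\ell\sigma)D)_+ .
$$
By (\ref{eq:block}), the first block of $D(\rho-\ell\sigma)D$ has trace $q(h^2+h^4)$ and determinant $-q^2h^5$. Its positive eigenvalue is thus $q(h^2+h^3)+O(h^4)$. The other two diagonal entries are $(1-\ell)h-qh^2+O(h^4)$ and $ph^3$. These three numbers add up to
$$
(1-\ell)h+h^3+O(h^4)=(1-\ell)h+(1+\ell)\delta+O(h^4),
$$
since $(1+\ell)p=1$. Letting $\Lambda\to\infty$ and then $h\to0$ proves the theorem.
\qed

\bigskip

This concerns one step, with arbitrary $A$ and $B$, and does not show that the constant in (\ref{eq:comp}) is optimal. The classical formula (\ref{eq:KOV}), however, fails already for two identical factors.

\begin{theorem}
For $\eps=\log2$ and any $0<\delta\le6/11$ there are $(\eps,\delta)$-close states $\rho,\sigma$ with
$E_1(\sigma^{\otimes2}||\rho^{\otimes2})>\delta_{\rm cl}(1)$. For $\delta=6/11$ they can be taken to be qutrit states.
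\end{theorem}
\textbf{Proof.}
Consider first $\delta=6/11$. Let $R=\diag(1/5,2)$ and $\psi=(\sqrt{1/3},\sqrt{2/3})^T$, and put
$$
\rho=\tfrac5{11}R\oplus0,\qquad\sigma=\tfrac5{11}\psi\psi^*\oplus\tfrac6{11}.
$$
Since $\psi^*R^{-1}\psi=2$, we have $\psi\psi^*\le2R$, so that $E_2(\sigma||\rho)=6/11$. Since $2\psi^*(R+1)^{-1}\psi=1$, the matrix $2\psi\psi^*-R$ has an eigenvalue $1$. Its trace is $-1/5$, so the other eigenvalue is $-6/5$, and $E_2(\rho||\sigma)=6/11$ as well.

For two copies,
$$
E_1(\sigma^{\otimes2}||\rho^{\otimes2})=1-(5/11)^2(1-\mu),
$$
where $\mu$ is the positive eigenvalue of $(\psi\psi^*)^{\otimes2}-R^{\otimes2}$. Formula (\ref{eq:KOV}) is the same expression with $\Delta(1)=1/3$ in place of $\mu$. But
$$
(\psi^{\otimes2})^*(R^{\otimes2}+1/3)^{-1}\psi^{\otimes2}
=\frac{25}{84}+\frac{20}{33}+\frac4{39}=\frac{12087}{12012}>1,
$$
so $\mu>1/3$ by (\ref{eq:secular}).

For $\delta=6\theta/11$ with $0<\theta<1$, use the $(\eps,\delta)$-close states
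$$
(1-\theta)\diag(p,q)\oplus\theta\rho\quad\mbox{and}\quad(1-\theta)\diag(q,p)\oplus\theta\sigma .
$$
If $(\rho,\sigma)$ were the extremal classical pair for $6/11$, these would be equivalent to the extremal classical pair for $\delta$. Two copies split into four blocks. The three blocks with a diagonal factor depend on $(\rho,\sigma)$ only through $E_2(\rho||\sigma)$ and $E_2(\sigma||\rho)$, and so contribute their classical values. The fourth exceeds its classical value by $\theta^2(5/11)^2(\mu-1/3)$.
\qed

\section{Quantum queries\label{sec:coherent}}
In Definition \ref{def:comp} the queries are classical. One can also let the observer feed part of the memory into an unknown channel. Call two channels $(\eps,\delta)$-close if their outputs are $(\eps,\delta)$-close for every input state, including states entangled with a reference system. Let $\rho^{(k)}$ and $\sigma^{(k)}$ now be the final states when round $i$ consists of an arbitrary common channel, followed by the first or the second member of an $(\eps_i,\delta_i)$-close pair of channels.

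Telescoping still gives a bound here, if we take $\id/2$ as the vantage point.
\begin{theorem}\label{th:coherent}
With quantum queries, for all $t>0$,
$$
E_t(\rho^{(k)}||\sigma^{(k)})\le\Delta(t)+\Big(\Delta(t)+\frac{t-1}2\Big)
\bigg(\prod_{i=1}^k\Big(1+\frac{2\delta_i}{e^{\eps_i}-1}\Big)-1\bigg).
$$
\end{theorem}
\textbf{Proof.}
Consider one round, and put $\tau=\delta/(u-1)$. Let $\alpha$ and $\beta$ be the images of a test under the adjoints of the two channels, each tensored with the identity on the rest of the memory. Closeness for all inputs gives $\alpha\le u\beta+\delta$ and $\beta\le u\alpha+\delta$, and likewise for $\id-\alpha$ and $\id-\beta$. The telescoped tests
$$
\alpha'=\frac{\alpha+\tau}{1+2\tau},\qquad\beta'=\frac{\beta+\tau}{1+2\tau}
$$
satisfy the same four inequalities with $\delta=0$. Hence
$$
M_+=\frac{p\alpha'-q\beta'}{p-q},\qquad M_-=\frac{p\beta'-q\alpha'}{p-q}
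$$
are tests, with $\alpha'=pM_++qM_-$ and $\beta'=qM_++pM_-$.

Let $\phi_i(t)=E_t(\rho^{(i)}||\sigma^{(i)})+(t-1)/2$. Inserting $\alpha=(1+2\tau)\alpha'-\tau$ and $\beta=(1+2\tau)\beta'-\tau$ in the variational formula, and using $\mathbb{E}e^{-L_i}=1$, we get
$$
\phi_i(t)\le(1+2\tau_i)\,\mathbb{E}\,\phi_{i-1}(te^{-L_i}).
$$
Now iterate, and note that $\mathbb{E}\,\phi_0(te^{-L})=\Delta(t)+(t-1)/2$.
\qed

\bigskip

The error is now of order $k\delta/\eps$ instead of $k\delta$, and this cannot be avoided in general. The reason is the familiar one that rotation angles add up under repeated use (see \cite{acin}). Let the two channels be the identity on a qubit and the real rotation through an angle $\vartheta$. For two pure states with squared overlap $1-z$, the number $E=E_t$ is the non-negative root of
\be\label{eq:pure}
E(E+t-1)=tz.
\ee
On any pure input with a reference, the two outputs have overlap at least $\cos\vartheta$. The channels are therefore $(\eps,\delta)$-close if $u\sin^2\vartheta=\delta(\delta+u-1)$. Applying them $k$ times in succession to $|0\rangle$ gives $z=\sin^2k\vartheta$.

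Take $\eps=1/(\sqrt k\log k)$, $\delta=k^{-2}$ and $t=e$. Then $\sin^2k\vartheta\sim k^2\eps\delta\to0$, and (\ref{eq:pure}) yields
$$
E_e(\rho^{(k)}||\sigma^{(k)})\sim\frac e{e-1}\,\frac{k^{3/2}\delta}{\log k}.
$$
By Hoeffding's inequality, $\Delta(e)$ decays faster than any power of $k$. Hence no bound of the form $\Delta(t)+Ck\delta$, with $C$ a constant, holds for quantum queries. For the same parameters, Theorem \ref{th:coherent} gives $O(k^{3/2}\delta\log k)$, so the exponent $3/2$ is the right one.

\section{Future work}
The exact value of $\delta_{\rm qu}(t)$ remains unknown. One step towards it would be a multiplicative form of Theorem \ref{th:step}, leading to (\ref{eq:KOV}) with each $\delta_i$ replaced by $(1+e^{-\eps_i})\delta_i$. This would be more informative than (\ref{eq:comp}) when $\sum_i\delta_i$ is not small.

Another problem is to treat constraints on the whole function $t\mapsto E_t$, as in Gaussian differential privacy. Lemma \ref{lem:CS} handles two thresholds simultaneously, and we do not know what should replace it when there are more.

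\begin{thebibliography}{00}
\bibitem{acin} A.~Ac\'in, ``Statistical distinguishability between unitary operations'', Phys.\ Rev.\ Lett.\ \textbf{87}, 177901 (2001).
\bibitem{AN} D.~Alabi and T.~Nuradha, ``When does quantum differential privacy compose?'', arXiv:2601.00337 (2026).
\bibitem{TRE} K.M.R.~Audenaert, ``Telescopic relative entropy'', arXiv:1102.3040 (2011).
\bibitem{bhatia} R.~Bhatia, \textit{Matrix Analysis}, Springer, New York (1997).
\bibitem{DRV} C.~Dwork, G.N.~Rothblum and S.~Vadhan, ``Boosting and differential privacy'', Proc.\ 51st IEEE FOCS, 51--60 (2010).
\bibitem{HRF} C.~Hirche, C.~Rouz\'e and D.~Stilck Fran\c{c}a, ``Quantum differential privacy: an information theory perspective'', IEEE Trans.\ Inf.\ Theory \textbf{69}, 5771--5787 (2023).
\bibitem{hoeffding} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables'', J.\ Amer.\ Statist.\ Assoc.\ \textbf{58}, 13--30 (1963).
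\bibitem{KOV} P.~Kairouz, S.~Oh and P.~Viswanath, ``The composition theorem for differential privacy'', IEEE Trans.\ Inf.\ Theory \textbf{63}, 4037--4049 (2017).
\bibitem{MV} J.~Murtagh and S.~Vadhan, ``The complexity of computing the optimal composition of differential privacy'', Theory of Computing \textbf{14}(8), 1--35 (2018).
\bibitem{NBHWX} T.~Nuradha, S.~Bhalerao, C.~Hirche, M.M.~Wilde and M.~Xu, ``Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing'', arXiv:2611.30038 (2026).
\bibitem{YH} Y.~Yoshida and M.~Hayashi, ``Classical mechanism is optimal in classical-quantum differentially private mechanisms'', Proc.\ IEEE ISIT (2020).
\bibitem{ZY} L.~Zhou and M.~Ying, ``Differential privacy in quantum computation'', Proc.\ 30th IEEE Computer Security Foundations Symposium, 249--262 (2017).
\end{thebibliography}
\end{document}
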